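\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Bend}{Bend}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\init}{in}
\newcommand\G{{\mathbb G}}\newcommand\PP{{\mathbb P}}\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}\newcommand\T{{\mathbb T}}\newcommand\Z{{\mathbb Z}}
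\newcommand\cI{{\mathcal I}}\newcommand\cJ{{\mathcal J}}\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}\newcommand\fm{{\mathfrak m}}\newcommand\an{{\textup{an}}}

\title{Skeleta as tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every skeleton of a normal crossing pair is contained in a skeleton that is a tropicalization. More precisely, let a simple normal crossing pair be projective over a complete local ring with algebraically closed residue field. After blowing up and enlarging the boundary, the units of the open part embed the whole vertical part of the cone complex, together with its integral structure.

In residue characteristic zero, this yields a cofinal system of fully faithful tropicalizations for varieties of any dimension over trivially or discretely valued fields. These skeleta are rational point sets of scheme theoretic tropicalizations. We also realize the cone complex of a suitable resolution of any singularity in characteristic zero as a local tropicalization.
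\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Outlook to the main results}
There are two ways to attach a polyhedral space to a variety over a valued field. A model with normal crossings defines a \emph{skeleton}, which is a subspace of the Berkovich analytification. An embedding into a torus defines a \emph{tropicalization}, which is a quotient. We prove, in every dimension, that the two can be made to coincide. The result applies to
\begin{itemize}
 \item skeleta over trivially and discretely valued fields (Theorem \ref{thmB});
 \item the scheme theoretic tropicalization of Lorscheid (Corollary \ref{cor:blue});
 \item tropical multiplicities for constant coefficients (Theorem \ref{thmC});
 \item local tropicalizations of singularities (Theorem \ref{thmD}).
\end{itemize}

\subsection*{History}
Lorscheid (\cite{L}) recovers the tropicalizations of Kajiwara and Payne, of Thuillier (\cite{Th}) and of Ulirsch (\cite{U}) as rational point sets of ordered blue schemes. He points out that skeleta correspond strictly to tropicalizations only in special situations, and he leaves the skeleta of models outside his theory.

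Baker, Payne and Rabinoff (\cite{BPR}) for curves, and Gubler, Rabinoff and Werner (\cite[section 9]{GRW}) in general, show that a given semistable skeleton maps isomorphically onto a \emph{subset} of some tropicalization. The functions needed for this have new zeros. These enlarge the skeleton, and the enlarged skeleton need not map injectively. If it does, with the correct integral structure, then the tropicalization is called totally faithful in \cite{CFPU} and, with a condition at infinity, fully faithful in \cite{J}. Jell (\cite{J}) constructs such tropicalizations for Mumford curves. In higher dimension, sections on the whole tropical variety are known under a multiplicity one hypothesis (\cite[section 10]{GRW}) and for particular varieties such as Grassmannians of planes (\cite{CHW}).

The closest general result is the solution of Tevelev's conjecture in characteristic zero by Luxton and Qu (\cite{LQ}, \cite{Te}). They add general very ample divisors to the boundary until the open part is sch\"on. On a variety of dimension $n$, however, $n$ such divisors meet in many points, and the corresponding maximal cones of the skeleton have one and the same image. Further general divisors only create more points of this kind.

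\subsection*{From pairs to cone complexes}
Let $R$ be a complete Noetherian local ring with algebraically closed residue field $k$, where $R=k$ is allowed. An \emph{snc pair} $(X,D)$ is an integral regular projective $R$-scheme $X$ with a simple normal crossing divisor $D$ such that the closed fibre $X_k$ is, as a set, a union of strata. Let $U=X\setminus D$.

The cone complex $S$ of the pair has one cone for each stratum. Its \emph{vertical part} $S^+$ is the union of the open cones whose strata lie in $X_k$. Thus $S^+=S$ if $R=k$. Let $M$ be the group of divisors of units of $U$. Evaluating units at monomial valuations defines a map
\[
 \trop:\ S\ \longrightarrow\ \Hom(M,\R).
\]
We call $(X,D)$ \emph{fully faithful} if $\trop$ is injective on $S^+$ and maps the lattice of each cone isomorphically onto a saturated sublattice of $\Hom(M,\Z)$.

\begin{thmA}\label{thmA}
For every snc pair $(X,D)$, there are an snc pair $(X',D')$ and a projective birational morphism $X'\to X$, restricting to an open immersion $U'\to U$, such that
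\begin{enumerate}
 \item $U'$ is a closed subscheme of a split torus over $R$;
 \item the cone complex of $(X',D')$ contains a subdivision of that of $(X,D)$;
 \item $(X',D')$ is fully faithful.
\end{enumerate}
If $D$ supports an ample divisor, then $U'$ can be chosen as the non-vanishing locus of a regular function on $U$.
\end{thmA}

\subsection*{Berkovich skeleta}
Let $R$ be $k$ or a complete discrete valuation ring, with fraction field $K$, and let $X$ be flat over $R$. Then the pair has a skeleton $\Sk(X,D)\subset U^\an$.

\begin{thmA}\label{thmB}
For $(X',D')$ as constructed in Theorem \ref{thmA}, we have $\Sk(X,D)\subset\Sk(X',D')$, and there is a closed immersion $U'\to\G_{m,K}^r$ whose tropicalization map restricts to a piecewise linear homeomorphism
\[
 \Sk(X',D')\ \stackrel\sim\longrightarrow\ \Trop(U').
\]
It identifies the tropicalization map with the retraction onto the skeleton. In particular, the tropicalization map has a continuous section. If $k$ has characteristic zero, then every dense open subset of every $K$-variety contains such a $U'$.
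\end{thmA}

\subsection*{Tropical multiplicities}
For constant coefficients, more can be said.

\begin{thmA}\label{thmC}
If $K=k$ in Theorem \ref{thmB}, then the section exhibits $\Trop(U')$ as a strong deformation retract of $(U')^\an$, and the initial degeneration $\init_w(U')$ is irreducible and generically reduced for every $w\in\Trop(U')$.
\end{thmA}

\subsection*{Local tropicalization}
Let $\fm$ be the maximal ideal of $R$. The \emph{positive local tropicalization} with respect to $f_1,\dotsc,f_r\in\fm$ is the set of finite vectors $(v(f_1),\dotsc,v(f_r))$, where $v:R\to[0,\infty]$ runs through the semivaluations that are positive on $\fm$; cf.\ \cite{PS}.

\begin{thmA}\label{thmD}
Let $R$ be a domain of positive dimension with $\operatorname{char}k=0$. Every finite family of nonzero elements of $\fm$ extends to generators $f_1,\dotsc,f_r$ of $\fm$ with the following property. There is a resolution $X'\to\Spec R$ on which $f_1\dotsm f_r=0$ defines an snc pair, and the vertical part of its cone complex maps homeomorphically onto the positive local tropicalization.
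\end{thmA}

\subsection*{The method}
We call the zero-dimensional strata \emph{corners}. To avoid new corners with equal images, we add divisors that meet the one-dimensional strata only at existing corners, and there with Newton polyhedra whose compact faces are unimodular simplices. Such a divisor changes $S^+$ by a tropical modification in the sense of Mikhalkin; modifications are used to repair plane curves in \cite{CM}. We show that a generic modification of this type lowers a numerical measure for the self-intersections of $\trop(S^+)$.

This works only if the one-dimensional strata have enough units to tell their corners apart. We create these units with a single divisor that is singular along a grid of points on each curve. On every surface stratum, its equation has the shape $h_1\dotsm h_N=\text{unit}$. Therefore the curves that this divisor adds have the $h_i$ as units, and the problem does not reappear.

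\subsection*{Technical restrictions}
In positive residue characteristic, we need an snc pair to start with. Over a discretely valued field, Theorem \ref{thmB} concerns the analytification over $K$ itself. The cones that we attach may split after a ramified extension, so we make no claim about multiplicities in this case. We do not treat algebraically closed fields with a nontrivial valuation, and in particular our results do not contain those of \cite{J}. Finally, we do not claim that the initial degenerations in Theorem \ref{thmC} are smooth.

\subsection*{Content overview}
The first part proves Theorem \ref{thmA}. After the preliminaries in sections \ref{sec:conv} and \ref{sec:pairs}, we construct divisors through corners in section \ref{sec:corners}, provide the curves with units in section \ref{sec:rich}, and remove self-intersections in section \ref{sec:sep}. The second part deduces Theorems \ref{thmB}--\ref{thmD}.

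\part{Fully faithful pairs}

\section{Conventions}\label{sec:conv}

We keep $R$, $\fm$ and $k$ as in the introduction. Varieties are integral. We write $H^0(Z,E)$ for $H^0(Z,\cO(E)|_Z)$. A \emph{general} element of a finite $R$-module $V$ is one whose class lies in a suitable dense open subset of $V\otimes_Rk$.

Let $\cJ$ be an ideal sheaf on a projective $R$-scheme $X$ and $L$ a Cartier divisor. We call $\cJ(L)$ \emph{very ample} if $\cJ(L-H)$ is globally generated for some very ample $H$. We use Bertini's theorem in the following form.
\begin{enumerate}
 \item[(B)] Let $\cJ(L)$ be very ample, let $Z$ be a smooth locally closed subvariety of $X_k$ that misses the zero set of $\cJ$, and let $s_0\in H^0(Z,L)$. For general $\eta\in H^0(X,\cJ(L))$, the zero scheme of $s_0+\eta$ on $Z$ is a smooth, possibly empty, divisor. It is nonempty and irreducible if $\dim Z\geq2$.
\end{enumerate}
This holds in every characteristic, since $s_0$ and the sections $\eta$ define an immersion of $Z$ into a projective space over $k$.

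\section{Toroidal pairs}\label{sec:pairs}

\subsection{Strata and cones}
A \emph{pair} $(X,D)$ is an integral projective $R$-scheme $X$ with a reduced divisor $D$ whose associated Zariski log structure is log regular, such that $X_k$ is a union of strata. We write $U=X\setminus D$ and $n=\dim X$. Every closed point has codimension $n$, as $R$ is universally catenary.

Strata $Z$ are closed and irreducible, and $Z^\circ$ is the complement in $Z$ of the smaller strata. A stratum and its cone are \emph{vertical} if $Z\subset X_k$, and \emph{horizontal} otherwise. Strata of dimension $0$, $1$ and $2$ are called \emph{corners}, \emph{curves} and \emph{surfaces}. A vertical curve is a smooth projective curve over $k$. A horizontal curve is the spectrum of a discrete valuation ring and contains exactly one corner. The \emph{codimension} of a cone $\delta$ is $n-\dim\delta$, which is the dimension of its stratum. Its relative interior is denoted by $\delta^\circ$.

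A \emph{boundary divisor} is a Cartier divisor supported on $D$. For $z\in X$, let $P_z$ be the monoid of germs of effective boundary divisors at $z$. We choose local equations $\chi^v$ that are multiplicative in $v\in P_z$ and call them \emph{monomials}. If $z\in Z^\circ$, then the cone of $Z$ is $\delta_Z=\Hom(P_z,\R_{\geq0})$. Thus a boundary divisor $E$ defines a function $\lambda_E$ on $S$ that is linear on each cone, and $\trop(w)$ is the map $u\mapsto\lambda_u(w)$ on $M$. We use the following standard facts from \cite{K}, \cite{KKMS} and \cite{N}.

\begin{enumerate}[label=(K\arabic*)]
 \item\label{K1} The strata through $z$ correspond to the faces of $P_z$. The ideal of a stratum is generated by the monomials outside its face. Strata are log regular, and open strata are regular.
 \item\label{K2} A subdivision of $S$ defines a proper birational log regular modification. The open stratum of a new cone $\delta'$ with $(\delta')^\circ\subset\delta^\circ$ is a torus torsor of relative dimension $\dim\delta-\dim\delta'$ over that of $\delta$. A boundary divisor $B$ of the modification is relatively ample if $\lambda_B$ is strictly convex on each old cone. If such a $B$ exists, the subdivision is called projective. There is a projective subdivision that yields an snc pair in which each cone is determined by its rays.
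 \item\label{K3} If an effective Cartier divisor $Y$ cuts out a smooth, possibly empty, divisor on every vertical open stratum, then $(X,D+Y)$ is a pair. Each component of $Y\cap Z^\circ$ contributes a cone $\delta_Z\times\R_{\geq0}$.
\end{enumerate}
In \ref{K3}, vertical strata suffice since log regularity can be checked at closed points.

Let $\Gamma$ be the reduced union of all curves and $\cI$ its ideal sheaf. The curves $C$ through a corner $\kappa$ correspond to the rays of $P_\kappa$. We write $e_C\in P_\kappa$ for the primitive generator of the ray of $C$.

\begin{lemma}\label{lem:axes}
At a corner $\kappa$, the ideal $\cI$ is generated by the monomials that lie on no ray of $P_\kappa$. Sections of a line bundle on the individual curves glue to a section on $\Gamma$ if their values agree at the corners.
\end{lemma}

\begin{proof}
Modulo the monomials in question, the maximal ideal of $\cO_{X,\kappa}$ is generated by the $t_C=\chi^{e_C}$, and $t_Ct_{C'}=0$ for $C\neq C'$. By \ref{K1}, dividing further by all $t_{C'}$ with $C'\neq C$ gives $\cO_{C,\kappa}$, with uniformizer $t_C$. Hence $\sum t_Ch_C$ vanishes on $C$ only if $t_Ch_C=0$. Moreover, such sums restrict to arbitrary elements of the maximal ideals of the $\cO_{C,\kappa}$. Both claims follow.
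\end{proof}

\subsection{Polarizations and rich curves}
A ray of $S$ is \emph{adjacent} to a cone $\delta$ if it is not contained in $\delta$, but lies in a cone that contains $\delta$.

\begin{df}
Let $(X,D)$ be a pair.
\begin{enumerate}
 \item It is \emph{unimodular at $z$} if $M\to P_z^{\rm gp}$ is surjective, and \emph{unimodular} if this holds for all $z$. It is \emph{immersive} if all these maps have finite cokernel, i.e.\ if $\trop$ is injective on each cone.
 \item A \emph{polarization} is an ample boundary divisor $A$ such that for every vertical cone $\delta$, there is a $u\in M_\Q$ for which $\lambda_{A+u}$ is zero on $\delta$ and positive on all adjacent rays.
 \item A vertical curve $C$ is \emph{rich} if for any two distinct corners $\kappa,\kappa'\in C$ and all real $b,b'>0$, there is a unit $u$ of $C^\circ$ with $b\ord_\kappa u\neq b'\ord_{\kappa'}u$. The pair is \emph{rich} if all its vertical curves are.
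 \item The pair \emph{has enough divisors} if the functions $\lambda_E$ separate the points of $S^+$.
\end{enumerate}
\end{df}

Thus a pair is fully faithful if and only if it is unimodular and $\trop$ is injective on $S^+$. The condition in (2) is modelled on strict convexity for fans as in \cite{AHK}. The units in (3) need not come from $U$. In particular, rational curves are rich.

We note two direct consequences of the definition. If $A$ is a polarization and $Z$ is a vertical stratum or a horizontal curve, then a multiple of $A$ has a section on $Z$ with zero set $Z\setminus Z^\circ$. If the pair is unimodular at the generic point of $Z$, then $\cO(E)$ is trivial on $Z^\circ$ for every boundary divisor $E$.

\begin{lemma}\label{lem:pol}
Let $\pi:(X',D')\to(X,D)$ be a projective birational morphism of pairs with $\pi(U')\subset U$, and let $A$ be a polarization of $(X,D)$. For a cone $\delta$ of $S'$, let $\bar\delta$ be the smallest cone of $S$ that contains its image. Let $B$ be a $\pi$-ample boundary divisor. Assume that for every vertical $\delta$, there is a $u\in M'_\Q$ such that $\lambda_{B+u}$ is zero on $\delta$ and positive on those adjacent rays that map into $\bar\delta$. Then $N\pi^*A+B$ is a polarization for $N\gg0$.
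\end{lemma}

\begin{proof}
Ampleness is standard. Choose $\bar u\in M_\Q$ for $A$ and $\bar\delta$. A cone containing $\delta$ maps to a cone containing $\bar\delta$. So the pullback of $\lambda_{A+\bar u}$ is zero on $\delta$, nonnegative on all adjacent rays, and positive on those that do not map into $\bar\delta$. Hence $N\bar u+u$ has the required property for $N\gg0$.
\end{proof}

\begin{lemma}\label{lem:subdiv}
A projective subdivision of a polarized immersive pair is polarized and immersive. It is unimodular, or rich, if the given pair is.
\end{lemma}

\begin{proof}
The lattice of a new cone is saturated in that of an old cone, so immersivity and unimodularity persist. Lemma \ref{lem:pol} applies to $B$ from \ref{K2}, since every rational linear function on $\bar\delta$ comes from $M_\Q$. A new curve is either rational, or it maps isomorphically onto an old curve with the same corners.
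\end{proof}

The following first step is the construction of Luxton and Qu (\cite[section 3]{LQ}).

\begin{lemma}\label{lem:start}
The boundary of an snc pair can be enlarged to give a polarized unimodular snc pair whose open part is a closed subscheme of a split torus.
\end{lemma}

\begin{proof}
Let $D_i$ be the components of $D$. Choose $H$ such that $H$ and all $H\pm D_i$ are very ample. Add successively at least $n+1$ general members of each of these linear systems, such that those of $|H|$ generate $H^0(X,H)$. By (B), the result is an snc pair. Let $A$ be one of the added members of $|H|$.

Fix $z\in X$. Each system has an added member that misses $z$. Let $G$ be one of the $D_i$ or one of the added divisors. We define $G^*$ as $G$ if $G\in|H|$, as $G$ plus an added member of $|H-D_i|$ if $G=D_i$, and as $G$ plus an added member of $|H\mp D_i|$ if $G\in|H\pm D_i|$. In each case, we take the extra member to miss $z$. Then $G^*$ agrees with $G$ near $z$ and is linearly equivalent to $A$ or $2A$. Subtracting members of $|H|$ that miss $z$ proves unimodularity at $z$.

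If $z$ is the generic point of a vertical stratum, then a positive rational combination of all $G^*$ with $z\notin G$ is of the form $A+u$. This shows that $A$ is a polarization.

Finally, the members of $|H|$ embed their complement into a torus, and the new open part is a principal open subset of this complement.
\end{proof}

\section{Divisors through corners}\label{sec:corners}

In this section, $(X,D)$ is an immersive pair of dimension $n\geq2$ with a polarization $A$. We fix a set $\Xi$ of corners and assume that there is an $\alpha\in H^0(\Gamma,A)$ with zero set $\Xi$. For a curve $C$ and $\kappa\in\Xi\cap C$, let $\alpha_{C,\kappa}=\ord_\kappa(\alpha|_C)$. After replacing $A$ by a multiple and $\alpha$ by a power, we assume that $H^0(X,A)\to H^0(\Gamma,A)$ is surjective, and that
\begin{equation}\label{eq:large}
 \alpha_{C,\kappa}\ \geq\ 2g(C)+\#\{\text{corners of }C\}\qquad\text{for vertical }C.
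\end{equation}

A \emph{twist} is a boundary divisor $E$ together with a nowhere vanishing section $\epsilon$ of $\cO(E)$ on $\Gamma\setminus\Xi$. Given a twist and an integer $m$, we put
\[
 a_{C,\kappa}\ =\ \ord_\kappa(\epsilon|_C)+m\,\alpha_{C,\kappa}.
\]

\subsection{Newton polyhedra}
For each $\kappa\in\Xi$, we fix a triangulation $T_\kappa$ of the real cone over $P_\kappa$ into regular cones. We obtain it by stellar subdivisions at new rays, starting with the barycentric subdivision. We call the $e_C$ \emph{extremal}, and the other primitive ray generators $f$ of $T_\kappa$ \emph{inner}. No cone of $T_\kappa$ contains two extremal generators.

A function that is linear on the cones of $T_\kappa$ is determined by its values on the generators, and strict concavity is an open condition on these values. There is a strictly concave function that is zero on the extremal generators and positive on the inner ones. To construct it, start with $0$ and raise the value slightly at the new ray of each stellar subdivision.

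Let $\nu=(\nu_f)$ be a family of distinct primes, indexed by the inner generators at all $\kappa\in\Xi$. We call $\nu$ \emph{admissible} if each $\nu_f$ exceeds all $\alpha_{C,\kappa}$ and the number of pairs $(C,\kappa)$, and if the values $0$ at $e_C$ and $1/\nu_f$ at $f$ define a strictly concave function for every $\kappa$. If all $a_{C,\kappa}$ are positive, we define $\varphi_\kappa$, linear on the cones of $T_\kappa$, and $\Delta_\kappa$ by
\[
 \varphi_\kappa(e_C)=1/a_{C,\kappa},\qquad \varphi_\kappa(f)=1/\nu_f,\qquad \Delta_\kappa=\{\varphi_\kappa\geq1\}.
\]
We call $m$ \emph{admissible} if the $a_{C,\kappa}$ are positive and prime to all $\nu_f$, and if all $\varphi_\kappa$ are strictly concave.

\begin{lemma}\label{lem:newton}
The admissible $\nu$ are Zariski dense in the space of all real families $(\nu_f)$. For every twist and every admissible $\nu$, there are arbitrarily large admissible $m$. For these, $\Delta_\kappa$ is a convex polyhedron whose compact faces are unimodular simplices. Its vertices are the $a_{C,\kappa}e_C$ and the $\nu_ff$, and a compact face contains at most one vertex of the first kind.
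\end{lemma}

\begin{proof}
The concavity condition defines a nonempty open cone, which contains a box and all its dilates. By the prime number theorem, the number of primes in each side of the dilated box tends to infinity. If a polynomial vanishes on all admissible $\nu$, then its product with $\prod_{f\neq f'}(\nu_f-\nu_{f'})$ vanishes on arbitrarily large grids. So it is zero.

For large $m$, the $\varphi_\kappa$ are strictly concave by openness. Each pair $(C,\kappa)$ excludes one residue of $m$ modulo each $\nu_f$, and the Chinese remainder theorem gives the second claim.

By strict concavity, the compact faces of $\Delta_\kappa$ correspond to the cones of $T_\kappa$. Such a face has vertices $b_0v_0,\dotsc,b_dv_d$, where the $v_i$ are part of a lattice basis and the $b_i$ are pairwise coprime. The maximal minors of the vectors $b_iv_i-b_0v_0$ are $\pm\prod_{j\neq i}b_j$, and their greatest common divisor is $1$. Thus the face is unimodular.
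\end{proof}

We define $\psi:S\to\R$ by $\psi(w)=\min_{v\in\Delta_\kappa}w(v)$ on $\delta_\kappa$ for $\kappa\in\Xi$, and by $\psi=0$ elsewhere. It vanishes on the boundary of $\delta_\kappa$. The normal fans of the $\Delta_\kappa$ define a projective subdivision of $S$ that changes only the interiors of the $\delta_\kappa$. We denote by $\delta_G$ the normal cone of a compact face $G$. Its codimension is $\dim G$.

\subsection{The modification}

\begin{prop}\label{prop:mod}
Fix a twist and an admissible $\nu$. For every sufficiently large admissible $m$, there are a regular function $s$ on $U$ and a pair $(X',D')$, projective and birational over $X$, with $U'=U\setminus\{s=0\}$ and the following properties.
\begin{enumerate}
 \item The pair $(X',D')$ is polarized and immersive. It is unimodular above every point at which $(X,D)$ is.
 \item Its vertical cones are those of the subdivision above, together with exactly one cone $\delta\times\R_{\geq0}$ for each vertical cone $\delta$ of $S$ of codimension at least $2$, and for each $\delta=\delta_G$ with $\dim G\geq1$.
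 \item Write the points of $(S')^+$ as $(w,t)$ with $w\in S^+$ and $t\geq0$. Then $t=\lambda_Y(w,t)$ for a boundary divisor $Y$, and
 \[
  \lambda_{\dv s}(w,t)\ =\ \psi(w)-\lambda_{E+mA}(w)+t.
 \]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The section.} Lift $\alpha$ to $\tilde\alpha\in H^0(X,A)$. For each $\kappa\in\Xi$, there is a $\beta_\kappa\in H^0(X,A)$ that does not vanish at $\kappa$, that is zero on all curves not containing $\kappa$, and that vanishes on each curve through $\kappa$ to higher order than $\alpha$ at every other corner. Indeed, such sections exist on the individual curves by \eqref{eq:large} and Riemann--Roch, and they glue by Lemma \ref{lem:axes}.

Fix $m_1$ so large that $\epsilon\alpha^{m_1}$ extends by zero to $\Gamma$ and lifts to $\tilde\epsilon\in H^0(X,E+m_1A)$. Since $A$ is ample, we can also assume that for each $\kappa\in\Xi$, there is a $\theta_\kappa\in H^0(X,E+m_1A)$ whose germ at $\kappa$ is a unit times $\sum_f\chi^{\nu_ff}$. Let $c=\min 1/\nu_f$ and fix an integer $N>1/c$. We define
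\[
 s\ =\ \tilde\epsilon\,\tilde\alpha^{\,m-m_1}+\sum_{\kappa\in\Xi}\theta_\kappa\,\beta_\kappa^{\,m-m_1}+\eta,
\]
where $m$ is so large that $\cI^N(E+mA)$ is very ample, and $\eta$ is a general section of this sheaf. Since $\theta_\kappa$ vanishes on the curves through $\kappa$, and $\beta_\kappa$ on the others, we have $s|_\Gamma=\epsilon\alpha^m$.

\emph{Its Newton polyhedra.} Fix $\kappa\in\Xi$, and let $\mathfrak n\subset\cO_{X,\kappa}$ be generated by the monomials with $\varphi_\kappa>1$. We claim that for large $m$,
\begin{equation}\label{eq:newton}
 s\ \equiv\ \sum_{v\text{ vertex of }\Delta_\kappa}c_v\chi^v\pmod{\mathfrak n}\qquad\text{with units }c_v.
\end{equation}
Say that an element has order at least $b$ if it lies in the ideal generated by the monomials with $\varphi_\kappa\geq b$. Since $\varphi_\kappa$ is concave, these bounds add under multiplication. The elements of $\cI$ have order at least $c$. This follows from Lemma \ref{lem:axes}, since a lattice point on no ray of $P_\kappa$ involves an inner generator of its cone in $T_\kappa$. Thus $\eta\in\mathfrak n$.

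For $\kappa'\neq\kappa$, the germ of $\beta_{\kappa'}$ has order at least the minimum of $c$ and the numbers $(\alpha_{C,\kappa}+1)/a_{C,\kappa}$. As $a_{C,\kappa}=m\alpha_{C,\kappa}+O(1)$, we get $\beta_{\kappa'}^{m-m_1}\in\mathfrak n$ for large $m$. The summand $\theta_\kappa\beta_\kappa^{m-m_1}$ supplies the vertices $\nu_ff$.

Each of $\tilde\epsilon$ and $\tilde\alpha$ is the sum of an element of $\cI$ and, for each $C$, a unit times a positive power of $\chi^{e_C}$. Expand $\tilde\epsilon\tilde\alpha^{m-m_1}$ accordingly. The products that use the same $C$ throughout supply the vertices $a_{C,\kappa}e_C$. Every other product has two factors whose product lies in $\cI$. Its order is therefore at least
\[
 c+(m-m_1-2)\min_C\frac{\alpha_{C,\kappa}}{a_{C,\kappa}},
\]
which tends to $c+1$. This proves \eqref{eq:newton}.

\emph{The new pair.} Let $X'$ be the modification defined by the subdivision, and $\Psi$ the boundary divisor with $\lambda_\Psi=\psi$. Considered as a rational function, $s$ is regular on $U$, and by \eqref{eq:newton}, its divisor on $X'$ is $Y+\Psi-E-mA$ with $Y$ effective. We determine $Y$ on the vertical open strata.

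It misses the old open curves and the corners outside $\Xi$, since $s|_\Gamma=\epsilon\alpha^m$. On an old open stratum of dimension at least $2$, it is a nonempty smooth irreducible divisor by (B). The open stratum of $\delta_G$ is a torus $\G_{m,k}^d$ with $d=\dim G$. By \eqref{eq:newton} and Lemma \ref{lem:newton}, $Y$ is given there by $1+z_1+\dotsb+z_d=0$ in suitable coordinates. This is empty for $d=0$, and a nonempty smooth irreducible divisor for $d\geq1$.

Let $D'$ be the union of $Y$ and the preimage of $D$. Then \ref{K3} yields (2) and (3). The formula in (3) shows that $\dv s$ supplies the additional coordinate $t$, so immersivity and unimodularity persist. For the polarization, apply Lemma \ref{lem:subdiv}, and then Lemma \ref{lem:pol} to the identity of $X'$ with $B=Y$. If $\delta$ contains no ray of $Y$, take $u=0$. Otherwise, no adjacent ray maps into $\bar\delta$, and $u$ exists by immersivity.
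\end{proof}

\begin{lemma}\label{lem:stayrich}
Assume that $(X,D)$ is rich. There is a real polynomial $\Phi(a,\nu)$, with $\Phi(a,-)\neq0$ for every positive $a=(a_{C,\kappa})$, such that $(X',D')$ is rich whenever $\Phi(a,\nu)\neq0$.
\end{lemma}

\begin{proof}
The old curves keep their corners, and the curves above $\Xi$ are rational. The remaining vertical curves are the closures of $Y\cap\Sigma^\circ$ for vertical surfaces $\Sigma$. The corners of such a curve correspond to the compact edges $[v,v']$ of the $\Delta_\kappa$ that lie in the plane $\delta_\Sigma^\perp\subset P_\kappa^{\rm gp}\otimes\R$, for $\kappa\in\Xi\cap\Sigma$.

A unit whose divisor $u\in M$ vanishes on $\delta_\Sigma$ restricts to a unit of $Y\cap\Sigma^\circ$. Its order at the corner of $[v,v']$ is a fixed nonzero multiple of $\det(u_\kappa,v-v')$, where $u_\kappa$ is the germ of $u$ and the determinant is taken in the plane. By immersivity, the $u_\kappa$ span this plane.

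It suffices that these linear forms in $u$ are pairwise non-proportional. For two edges of the same $\Delta_\kappa$, this holds by convexity. For edges at different corners, the first edge has a vertex $\nu_ff$. Varying $\nu_f$ changes the kernel of the first form and leaves the second form unchanged. So we can take for $\Phi$ the product of the squared norms of the exterior products of all these pairs of forms.
\end{proof}

\section{Enriching the curves}\label{sec:rich}

\subsection{Grids}

\begin{lemma}\label{lem:grid}
Let $C$ be a smooth projective curve over $k$, let $\Pi\subset C(k)$ be finite and nonempty, and put $\gamma=g(C)+\#\Pi$. Let $L$ be a line bundle of degree $r\geq6\gamma+\#\Pi$, with a chosen nonzero vector at each point of $\Pi$. Let $q\geq r$, and let $J\subset\Z/q$ consist of $r$ consecutive residues. Then there are distinct points $p_{ij}\in C\setminus\Pi$, for $i,j\in\Z/q$ with $j-i\in J$, such that
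\begin{enumerate}
 \item each row $\sum_jp_{ij}$ and each column $\sum_ip_{ij}$ is the divisor of a section of $L$ that takes the chosen values on $\Pi$;
 \item for each $\kappa\in\Pi$, there is a sum $Z_\kappa$ of distinct $p_{ij}$ with $\kappa+Z_\kappa\in|L|$.
\end{enumerate}
If the points of $\Pi$ and the $p_{ij}$ are taken as corners, then $C$ is rich.
\end{lemma}

\begin{proof}
Let $\Pic(C,\Pi)$ be the group of line bundles trivialized along $\Pi$. Its identity component is a generalized Jacobian of dimension $\gamma-1$. Its invariant differentials pull back injectively along the map $p\mapsto[p]$ on $C\setminus\Pi$ (\cite[Ch.\ V]{S}). So there are points $o_1,\dotsc,o_\gamma$ at which the tangent vectors of this map span the Lie algebra.

The indices $(i,j)$ form $r$ diagonals, according to $j-i$. Reserve $6\gamma$ consecutive diagonals. For each $\kappa\in\Pi$, choose a further diagonal and $r-1$ indices on it, which will define $Z_\kappa$. Consider the lattice
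\[\textstyle
 \Lambda\ =\ \{(b,b')\in\Z^q\times\Z^q\mid\sum b_i=\sum b'_j\}\times\Z^\Pi.
\]
Let $v_{ij}\in\Lambda$ have entry $1$ at row $i$, at column $j$ and at the $\kappa$, if any, for which $(i,j)$ was chosen, and $0$ elsewhere. Then
\[\textstyle
 \phi\bigl((p_{ij})\bigr)\ =\ \sum v_{ij}\otimes[p_{ij}]
\]
takes values in one component of $\Lambda\otimes\Pic(C,\Pi)$. This component contains the element $\xi$ with entry $L$ at all rows and columns and entry $L(-\kappa)$, arbitrarily trivialized, at $\kappa$. We need a point of $\phi^{-1}(\xi)$ with distinct coordinates.

Two consecutive diagonals form a connected bipartite graph on the rows and columns. So the $v_{ij}$ of two consecutive reserved diagonals, together with one chosen index for each $\kappa$, generate $\Lambda$. There are $3\gamma$ disjoint generating families of this form. Split all indices into three blocks that contain $\gamma$ families each, and write $\phi=\phi_1+\phi_2+\phi_3$ accordingly. The differential of $\phi_b$ is surjective wherever the points of its $l$-th family equal $o_l$ for all $l$. Thus $\phi_b$ is smooth on a dense open set $V_b$.

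The fibre $W$ of $\phi$ over $\xi$ in $V_1\times V_2\times V_3$ is nonempty, since the sets $\phi_b(V_b)$ are dense and open. Each projection $W\to V_b\times V_{b'}$ with $b\neq b'$ is a base change of the third map, hence open. Therefore any two coordinates differ on a dense open subset of $W$. This proves (1) and (2).

Given two corners, one of the divisors in (1) and (2) contains exactly one of them, and some row contains neither. The quotient of the corresponding sections has order $1$ at one corner and $0$ at the other. So $C$ is rich.
\end{proof}

\subsection{A divisor through the grids}

\begin{prop}\label{prop:rich}
Let $(X,D)$ be a polarized unimodular snc pair with $n\geq2$. Then there is a polarized, unimodular and rich pair, projective and birational over $X$, whose open part is the non-vanishing locus of a regular function on $U$ and whose cone complex contains a subdivision of $S$.
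\end{prop}

\begin{proof}
\emph{Step 1: the divisor.} Replace the polarization $A$ by a large multiple. Then $\cI(A)$ is very ample, $H^0(X,A)\to H^0(\Gamma,A)$ is surjective, and $A$ satisfies the degree bound of Lemma \ref{lem:grid} on each vertical curve, with $\Pi$ its set of corners. We can also assume that there is a $\sigma\in H^0(X,A)$ that vanishes on $\Gamma$ and has no zero on any vertical open surface. To see this, take a section with zero set $\Sigma\setminus\Sigma^\circ$ on each vertical surface $\Sigma$, and zero on the horizontal surfaces. These glue since $D$ has simple normal crossings, and a power lifts to $X$.

Let $\cJ$ be the ideal of the union of all surfaces. Choose $q\geq2$ so large that $\cJ(2qA)$ is very ample and that $\Z/q$ contains disjoint intervals $J_C$ of lengths $\deg A|_C$, one for each vertical curve $C$. Choose a nonzero vector of $\cO(A)$ at each corner, and apply Lemma \ref{lem:grid} to each vertical $C$. Since the $J_C$ are disjoint, a point $p_{ij}$ is determined by its index.

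By Lemma \ref{lem:axes}, the sections for row $i$ on the various curves, together with units on the horizontal curves, glue. Let $h_i\in H^0(X,A)$ be a general lift. In the same way, column $j$ gives $h'_j$. Among these $2q$ sections, exactly $h_i$ and $h_j'$ vanish at $p_{ij}$. We put
\[
 s_1\ =\ \prod_ih_i\prod_jh'_j-\sigma^{2q}+\eta\qquad\text{with }\eta\in H^0(X,\cJ(2qA))\text{ general}.
\]
Its only zeros on $\Gamma$ are the $p_{ij}$. Its zero scheme is a smooth divisor on each vertical open stratum of dimension at least $3$, by (B). On a vertical open surface, none of the $h_i$ and $h'_j$ vanishes where $s_1$ does. So we can solve $s_1=0$ for $h_0$, and (B), applied to the general lift $h_0$, gives smoothness there as well.

\emph{Step 2: blowing up.} Let $X_1$ be the blow-up of $X$ in all $p=p_{ij}$, with exceptional divisor $F=\sum F_p$. At $p$, the equations $y_1,\dotsc,y_{n-1}$ of the boundary and $x=h_i$ are regular parameters, and $\cJ$ is generated by the $y_ly_{l'}$ with $l<l'$. Thus $s_1$ has multiplicity $2$ at $p$, with leading form
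\[
 Q\ =\ b_0x^2+\sum_ly_l\Bigl(b_lx+\sum_{l'<l}c_{l'l}\,y_{l'}\Bigr).
\]
Here $b_0\neq0$, the other $b_l$ are nonzero since $h_j'$ is general, and the $c_{l'l}$ are general.

We claim that $Q$ defines a smooth quadric in each subspace of $F_p=\PP^{n-1}_k$ given by the vanishing of some of the $y_l$. On the point $\kappa_p=\{y_1=\dotsb=y_{n-1}=0\}$, the quadric is empty. On a larger subspace, $Q$ has the form $Q'+y_l\ell$, where $Q'$ and $\ell$ involve only earlier variables, $Q'$ is smooth by induction, and $\ell$ defines a general hyperplane. A singular point would project to a point at which $\{\ell=0\}$ is tangent to $\{Q'=0\}$. This proves the claim.

Adding $F$ and the strict transform $Y_1$ of $\{s_1=0\}$ to the boundary therefore gives an snc pair $(X_1,D_1)$. The divisor $Y_1$ misses the strict transforms of the old curves, and these meet $F$ in the corners $\kappa_p$.

Let $\tilde D_l$ be the strict transform of $\{y_l=0\}$. Near $F_p$, the divisors
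\begin{equation}\label{eq:rel}
 \tilde D_1+F_p,\quad\dotsc,\quad\tilde D_{n-1}+F_p,\quad Y_1+2F_p
\end{equation}
agree with divisors of units of $U_1$. Hence $(X_1,D_1)$ is unimodular away from the $\kappa_p$. At $\kappa_p$, the cokernel of $M_1\to P_{\kappa_p}^{\rm gp}$ is generated by $F$ and killed by $2$. In particular, the pair is immersive.

\emph{Step 3: the polarization.} We apply Lemma \ref{lem:pol} to $B=Y_1+F$, which is relatively ample as $B\sim2qA-F$. If the stratum of $\delta$ lies neither in $Y_1$ nor in $F$, take $u=0$. If it lies in $Y_1$ but not in $F$, then $\bar\delta$ has codimension at least $2$, so no adjacent ray maps into $\bar\delta$.

Assume that it lies in $F_p$. By \eqref{eq:rel}, $B$ agrees near $F_p$, modulo $M_{1,\Q}$, with each of $\tilde D_1,\dotsc,\tilde D_{n-1}$ and $\frac12Y_1$. At least one of these divisors does not contain the stratum, and the average of all those that do not is the required $B+u$. Thus $A_1=NA+Y_1+F$ is a polarization for $N\gg0$.

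\emph{Step 4: the pair $(X_1,D_1)$ is rich.} The old curves are rich by Lemma \ref{lem:grid}. The curves in $F$ are lines and conics. Every other vertical curve is a component of the closure of $Y_1\cap\Sigma^\circ$ for a vertical surface $\Sigma$. On it, we have $\prod h_i\prod h'_j=\sigma^{2q}$. So the quotient of any two of the $2q$ sections $h_i,h_j'$ is a unit of the open curve.

The corners of this curve are branches at points $p_{ij}$. At $p_{ij}$, the curve $\{s_1=0\}\cap\Sigma$ has two transversal smooth branches, tangent to $\{h_i=0\}$ and to $\{h'_j=0\}$. On the first, $h_j'$ has order $1$, $h_i$ has order at least $2q-1>1$, and all other sections have order $0$. On the second, $h_i$ and $h'_j$ change roles. Thus a corner is determined by the sections of largest and of second largest order. Consequently, the order functions of two distinct corners are not positive multiples of each other on the quotients.

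\emph{Step 5: unimodularity.} We apply section \ref{sec:corners} to $(X_1,D_1)$, with $\Xi$ the set of all corners except the $\kappa_p$, with an even multiple $A_1'$ of $A_1$, and with $E=F$. We have to exhibit $\alpha$ and $\epsilon$.

The curves through $\kappa_p$ are one old curve $C$ and $n-1$ lines in $F_p$. On $C$, we have $F|_C=\sum p_{ij}\sim qA|_C$, and so $A_1|_C\sim(N+q)A|_C$. Since $(X,D)$ is polarized and unimodular, a multiple of $A_1|_C$ has a section that vanishes exactly at the old corners, and $\cO(F)|_C$ is trivial away from them. Each line contains $\kappa_p$ and two corners in $\Xi$. So the required sections exist on it, and we can scale them to match those on $C$ at $\kappa_p$. On every other curve, all corners belong to $\Xi$, and the sections exist by Steps 2 and 3.

By Lemmas \ref{lem:newton} and \ref{lem:stayrich}, we can choose $\nu$ and $m$ such that Proposition \ref{prop:mod} yields a rich polarized pair. It is unimodular away from the $\kappa_p$. Near $\kappa_p$, we have $\dv s=-F-mA_1'$, which generates the cokernel from Step 2. Thus the new pair is unimodular.
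\end{proof}

\section{Removing self-intersections}\label{sec:sep}

For distinct vertical cones $\delta$ and $\delta'$ of an immersive pair, let
\[
 Q(\delta,\delta')\ =\ \{(w,w')\in\delta^\circ\times(\delta')^\circ\mid\trop(w)=\trop(w')\}.
\]
The \emph{defect} of the pair is the maximum of
\[
 \dim Q(\delta,\delta')+\codim\delta+\codim\delta'
\]
over all nonempty $Q(\delta,\delta')$, and $-1$ if there are none. Thus the defect is negative if and only if $\trop$ is injective on $S^+$.

\begin{prop}\label{prop:sep}
Let $(X,D)$ be a polarized, unimodular and rich pair with enough divisors, with $n\geq2$ and with defect $\mu\geq0$. Then a suitable modification $(X',D')$ as in Proposition \ref{prop:mod} has the same four properties and defect less than $\mu$.
\end{prop}

\begin{proof}
We let $\Xi$ be the set of all corners. A section $\alpha$ exists for a multiple of the polarization. The curve $\Gamma\setminus\Xi$ is the disjoint union of the $C^\circ$. So every boundary divisor occurs in a twist, and $\epsilon$ can be multiplied by a unit on each $C^\circ$ independently.

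\emph{The parameters.} The data $(E,(\ord_\kappa\epsilon|_C))$ of all twists form a lattice $\Theta$. Let $\cP$ be the product of $\Theta_\R$ with the space of real families $(\nu_f)$. A modification determines the point $(L,a,\nu)\in\cP$, where $L=E+mA$ and $a=(a_{C,\kappa})$.

The points for which Proposition \ref{prop:mod} applies are Zariski dense in $\cP$. Indeed, if a polynomial vanishes on them, then for each twist and each admissible $\nu$, it vanishes for infinitely many $m$, hence for $m=0$. So it is zero by Lemma \ref{lem:newton}. We can therefore avoid any given proper algebraic subset of $\cP$.

In particular, we can assume that $(X',D')$ is rich, by Lemma \ref{lem:stayrich}. It is polarized and unimodular by Proposition \ref{prop:mod}. It has enough divisors, since $Y$ and the pullbacks from $X$ determine $(w,t)$.

\emph{The terms.} To $w\in S^+$, we attach linear forms on $\cP$, which we call the \emph{terms at $w$}. If $w\in\delta_\kappa^\circ$ for a corner $\kappa$, there is one for each vertex of $\Delta_\kappa$, namely
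\[
 \nu_f\,w(f)-\lambda_L(w)\qquad\text{or}\qquad a_{C,\kappa}\,w(e_C)-\lambda_L(w).
\]
We call terms of the first kind \emph{inner}. For all other $w$, the only term is $-\lambda_L(w)$. By Proposition \ref{prop:mod}, $\lambda_{\dv s}(w,t)-t$ is the minimum of the terms at $w$. The open cones of the subdivision inside a cone $\delta^\circ$ correspond to the possible sets $I$ of minimal terms. Such a cone has codimension $\codim\delta+\#I-1$, and at most one term in $I$ is not inner.

Fix distinct vertical cones $\delta,\delta'$ with $Q=Q(\delta,\delta')\neq\emptyset$, and sets $I,I'$ of this type. We claim that for each $(w,w')\in Q$, the terms in $I$ at $w$ and in $I'$ at $w'$ are, taken together, affinely independent linear forms on $\cP$.

An inner term involves its coordinate $\nu_f$ with the coefficient $w(f)>0$ or $w'(f)>0$, and no other term involves this coordinate. So we only have to show that a non-inner term at $w$ differs from a non-inner term at $w'$. There are three cases.
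\begin{itemize}
 \item Neither term involves a curve. Then they differ since the pair has enough divisors.
 \item One term involves $(C,\kappa)$, and the other does not involve $C$. Take the twist with $E=0$ and with $\epsilon=1$ on all curves but $C$. On $C^\circ$, let $\epsilon$ be a unit of nonzero order at $\kappa$, which exists by unimodularity. This twist distinguishes the terms.
 \item The terms involve $(C,\kappa)$ and $(C,\kappa')$. Then $\kappa\neq\kappa'$, so $C$ is vertical. Since $C$ is rich, it has a unit $u$ with $w(e_C)\ord_\kappa u\neq w'(e_C)\ord_{\kappa'}u$. We use $u$ as in the previous case.
\end{itemize}
This proves the claim.

\emph{Transversality.} Given a point of $\cP$, let $Q_1\subset Q$ be the set where the terms in $I$ agree with each other and the terms in $I'$ agree with each other. Let $Q_2\subset Q_1$ be the set where all these terms agree. Put $d=\#I+\#I'-2$. By the claim, membership of a fixed $(w,w')$ in $Q_1$ imposes $d$ independent linear conditions on $\cP$, and membership in $Q_2$ imposes $d+1$. So the two semialgebraic incidence sets in $Q\times\cP$ have codimensions $d$ and $d+1$. Projecting to $\cP$, we find that outside a proper algebraic subset,
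\begin{equation}\label{eq:dim}
 \dim Q_1\leq\dim Q-d\qquad\text{and}\qquad\dim Q_2\leq\dim Q-d-1,
\end{equation}
where a negative bound means that the set is empty. We choose the modification such that \eqref{eq:dim} holds for all of the finitely many $(\delta,\delta',I,I')$.

\emph{The new defect.} Let $(w,t)$ and $(w',t')$ be distinct points of $(S')^+$ with the same tropicalization. If $w=w'$, then $\lambda_{\dv s}$ gives $t=t'$, and the points coincide by Proposition \ref{prop:mod} (2). So $w\neq w'$, and $(w,w')\in Q(\delta,\delta')$ for distinct cones $\delta,\delta'$.

Let $\tilde\delta$ and $\tilde\delta'$ be the cones of $S'$ whose interiors contain the two points, and let $I,I'$ be the corresponding sets of terms. Let $e\in\{0,1,2\}$ count how many of $t,t'$ are positive. Then
\[
 \codim\tilde\delta+\codim\tilde\delta'\ =\ \codim\delta+\codim\delta'+d-e.
\]
If $e=0$, then $Q(\tilde\delta,\tilde\delta')\subset Q_2$. If $e\geq1$, then $Q(\tilde\delta,\tilde\delta')$ projects to $Q_1$, and its fibres have dimension at most $e-1$, since $(w,w')$ determines $t-t'$. In both cases, \eqref{eq:dim} yields
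\[
 \dim Q(\tilde\delta,\tilde\delta')\ \leq\ \dim Q(\delta,\delta')-d+e-1.
\]
Adding the last two formulas shows that the defect of $(X',D')$ is at most $\mu-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:start}, we can assume that $(X,D)$ is polarized and unimodular and that $U$ is closed in a torus. If $X$ is a point or a horizontal curve, we are done. If $X$ is a vertical curve, we add the points of Lemma \ref{lem:grid} for a multiple of the polarization. The result is unimodular and rich, which for a curve means fully faithful.

Let $n\geq2$. By Proposition \ref{prop:rich}, we can make the pair rich. By \ref{K2} and Lemma \ref{lem:subdiv}, a subdivision has in addition enough divisors. After finitely many applications of Proposition \ref{prop:sep}, the defect is negative. A last subdivision yields a fully faithful snc pair.

Each step subdivides the cone complex or attaches cones to it, which gives (2). After Lemma \ref{lem:start}, the open part changes only by inverting regular functions, which gives (1). If $D$ supports an ample divisor, we choose $H$ in Lemma \ref{lem:start} with support in $D$. Then the first step, too, only inverts regular functions on $U$.
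\end{proof}

\part{Tropicalization}

\section{Berkovich skeleta}

Let $R$ be $k$ or a complete discrete valuation ring with uniformizer $\varpi$, and let $(X,D)$ be a flat snc pair. The skeleton $\Sk(X,D)$ is $S$ in the first case, and $\{\lambda_{\dv\varpi}=1\}\subset S^+$ in the second. It embeds into $U^\an$ as a set of monomial valuations, and this subset does not change under subdivisions. Evaluating local equations of the boundary at the centre of a point defines a continuous retraction $U^\an\to\Sk(X,D)$. See \cite{Th} and \cite[section 3]{BM}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Each step in the proof of Theorem \ref{thmA} is composed of subdivisions and of operations that leave the pair unchanged near the generic points of its strata. Hence $\Sk(X,D)\subset\Sk(X',D')$.

Choose units $u_1,\dotsc,u_r$ of $U'$ that define a closed immersion and whose divisors generate $M'$. Locally on $X'$, each $u_i$ is a unit times a Laurent monomial. Therefore the map $(-\log|u_i|)_i:(U')^\an\to\R^r$ factors through the retraction, and $\Trop(U')$ is the image of the skeleton. On the skeleton, this map is affine on each of finitely many closed polyhedra, and it is injective by Theorem \ref{thmA}. So it is a homeomorphism onto its image.

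If $k$ has characteristic zero, then resolution of singularities (\cite{H}, \cite{Tem}) shows that every dense open subset of a $K$-variety contains the open part of an snc pair.
\end{proof}

\subsection{The associated blue scheme}
Let $v:K\to\T$ be the absolute value. Let $B$ be the blueprint given by the monoid of all $c\,u_1^{b_1}\dotsm u_r^{b_r}$, with $c\in K$ and $b_i\in\Z$, inside the ring $\cO(U')$. By \cite[Thm.\ C]{L}, the space $\Bend_v(\Spec B)(\T)$ is naturally homeomorphic to $\Trop(U')$. Moreover, the tropicalization map is obtained by applying $\Bend_v(-)(\T)$ to $U'\to\Spec B$. Theorem \ref{thmB} thus has the following consequence.

\begin{cor}\label{cor:blue}
The skeleton $\Sk(X',D')$ is naturally homeomorphic to $\Bend_v(\Spec B)(\T)$, and the retraction $(U')^\an\to\Sk(X',D')$ is induced by a morphism of scheme theoretic tropicalizations.\qed
\end{cor}

\subsection{What is new?}
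The faithful tropicalizations of \cite{GRW} contain a copy of a given skeleton. In Theorem \ref{thmB}, the entire tropical variety is a skeleton. As a result, a cofinal family of skeleta falls within the theory of \cite{L}, with blue models that are affine and finitely generated over $K$.

\section{Tropical multiplicities}

We use three facts about a closed subvariety $V$ of $\G_{m,k}^r$; see \cite{Te}, \cite{KP} and \cite[Chs.\ 3 and 6]{MS}.
\begin{enumerate}[label=(T\arabic*)]
 \item\label{T1} Every fan with support $\Trop(V)$ has a regular refinement such that $\init_w(V)\simeq(\overline V\cap O_\delta)\times\G_m^{\dim\delta}$ for all its cones $\delta$ and $w\in\delta^\circ$. Here $\overline V$ is the closure in the associated toric variety and $O_\delta$ is the orbit of $\delta$.
 \item\label{T2} For such a fan, the weight of a maximal cone $\delta$ is the intersection number of $\overline V$ with the toric divisors of the rays of $\delta$.
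 \item\label{T3} As a weighted fan, $\Trop(\init_w(V))$ is the star of $\Trop(V)$ at $w$. Weights are additive in the fundamental cycle.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first claim follows from Theorem \ref{thmB}, since Thuillier (\cite{Th}) shows that the skeleton is a strong deformation retract of $(U')^\an$.

As $(X',D')$ is fully faithful, the images of its cones form a regular fan with support $\Trop(U')$. We refine it as in \ref{T1} and subdivide the cone complex in the same way. The immersion of $U'$ extends to a proper birational morphism $X'\to\overline{U'}$. The preimage of each orbit is the corresponding open stratum, and each toric divisor pulls back to the corresponding boundary component.

Open strata are irreducible, so $\init_w(U')$ is irreducible by \ref{T1}. The $n$ boundary components of a maximal cone meet transversally in a single corner. By \ref{T2} and the projection formula, all weights are $1$. By \ref{T3}, the multiplicity of $\init_w(U')$ along its unique component divides these weights, so it is $1$.
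\end{proof}

\subsection{What is new?}
In the construction of \cite{LQ}, the tropical variety arises from the cone over the boundary complex by identifying maximal cones. Here no identification takes place, and this can be achieved inside any given open subset. In particular, the Ulirsch tropicalization of $(X',D')$ and the Kajiwara-Payne tropicalization of $U'$ define the same map on $(U')^\an$.

\section{Local tropicalization}

\begin{proof}[Proof of Theorem \ref{thmD}]
Enlarge the given family by nonzero elements of $\fm$ so that it generates $\fm$ and its product $f$ vanishes on the singular locus. By \cite{H} and \cite{Tem}, there is a blow-up $X\to\Spec R$ with centre in $\{f=0\}$ such that $X$ is regular, $\fm\cO_X$ is invertible and $D=\{f=0\}$ has simple normal crossings. Then $(X,D)$ is an snc pair, and $D$ supports an ample divisor.

Theorem \ref{thmA} gives a fully faithful pair with $U'=\Spec R[1/fg]$ for some $g\in R$, and so $D'=\{fg=0\}$. Every unit of $U'$ lies in $\fm$ after multiplication by a power of $fg$. Hence we can extend the family by $fg$ and further elements of $\fm$ to units $f_1,\dotsc,f_r$ of $U'$ whose divisors generate $M'$.

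A semivaluation that is positive on $\fm$ and finite on all $f_i$ extends to $R[1/fg]$. By properness, it has a centre in $X'_k$. Its values on the local equations of the boundary define a point of $(S')^+$ with the same values on the $f_i$. Conversely, every point of $(S')^+$ is a monomial valuation that is positive on $\fm$. Thus the positive local tropicalization is the bijective image of $(S')^+$.

The map $S'\to\R^r$ is proper, being injective and linear on each of finitely many closed cones. As the $f_i$ generate $\fm$, the preimage of $\R_{>0}^r$ is $(S')^+$. So the bijection is a homeomorphism.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHK} K. Adiprasito, J. Huh and E. Katz. Hodge theory for combinatorial geometries. \emph{Ann. of Math.} 188, 2018.
\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff. Nonarchimedean geometry, tropicalization, and metrics on curves. \emph{Algebr. Geom.} 3, 2016.
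\bibitem{BM} M. Brown and E. Mazzon. The essential skeleton of a product of degenerations. \emph{Compos. Math.} 155, 2019.
\bibitem{CFPU} M.-W. Cheung, L. Fantini, J. Park and M. Ulirsch. Faithful realizability of tropical curves. \emph{Int. Math. Res. Not.}, 2016.
\bibitem{CHW} M. A. Cueto, M. H\"abich and A. Werner. Faithful tropicalization of the Grassmannian of planes. \emph{Math. Ann.} 360, 2014.
\bibitem{CM} M. A. Cueto and H. Markwig. How to repair tropicalizations of plane curves using modifications. \emph{Exp. Math.} 25, 2016.
\bibitem{GRW} W. Gubler, J. Rabinoff and A. Werner. Skeletons and tropicalizations. \emph{Adv. Math.} 294, 2016.
\bibitem{H} H. Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. of Math.} 79, 1964.
\bibitem{J} P. Jell. Constructing smooth and fully faithful tropicalizations for Mumford curves. \emph{Selecta Math.} 26, 2020.
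\bibitem{K} K. Kato. Toric singularities. \emph{Amer. J. Math.} 116, 1994.
\bibitem{KP} E. Katz and S. Payne. Realization spaces for tropical fans. In \emph{Combinatorial aspects of commutative algebra and algebraic geometry}, Abel Symp. 6, 2011.
\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat. \emph{Toroidal embeddings I}. Lecture Notes in Math. 339, 1973.
\bibitem{L} O. Lorscheid. A unifying approach to tropicalization. \emph{Trans. Amer. Math. Soc.} 376, 2023.
\bibitem{LQ} M. Luxton and Z. Qu. Some results on tropical compactifications. \emph{Trans. Amer. Math. Soc.} 363, 2011. Section numbers refer to arXiv:0902.2009.
\bibitem{MS} D. Maclagan and B. Sturmfels. \emph{Introduction to tropical geometry}. Grad. Stud. Math. 161, 2015.
\bibitem{N} W. Nizio\l. Toric singularities: log-blow-ups and global resolutions. \emph{J. Algebraic Geom.} 15, 2006.
\bibitem{PS} P. Popescu-Pampu and D. Stepanov. Local tropicalization. \emph{Contemp. Math.} 589, 2013.
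\bibitem{S} J.-P. Serre. \emph{Algebraic groups and class fields}. Grad. Texts in Math. 117, 1988.
\bibitem{Tem} M. Temkin. Desingularization of quasi-excellent schemes in characteristic zero. \emph{Adv. Math.} 219, 2008.
\bibitem{Te} J. Tevelev. Compactifications of subvarieties of tori. \emph{Amer. J. Math.} 129, 2007.
\bibitem{Th} A. Thuillier. G\'eom\'etrie toro\"idale et g\'eom\'etrie analytique non archim\'edienne. \emph{Manuscripta Math.} 123, 2007.
\bibitem{U} M. Ulirsch. Functorial tropicalization of logarithmic schemes: the case of constant coefficients. \emph{Proc. Lond. Math. Soc.} 114, 2017.
\end{thebibliography}

\end{document}
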